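\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}_{n,k}}
\newcommand{\cG}{\mathcal{G}_n}
\newcommand{\cO}{\mathcal{O}_n}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}

\title{The central limit law for a random deterministic automaton: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transitions of a random \(n\)-state deterministic automaton on \(k\ge2\)
letters form a random \(k\)-out digraph. Its giant, its one-in-core and its
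largest spectrum are known to have asymptotically normal sizes. We give a short
proof of all three limits. A relabeling of the arcs shows that one
coupon-collector probability bounds the distribution function of the core size
from above and that of a spectrum size from below. The same relabeling shows that
all these sizes differ by \(O(\log n)\), so the two bounds meet.

\medskip
\noindent\textbf{Keywords:} random digraphs; random automata; coupon collector
\end{abstract}

\section{Introduction}

\subsection{The model and earlier work}

Once its initial and accepting states are forgotten, a deterministic automaton
with \(n\) states and \(k\) letters is a digraph on \([n]=\{1,\dots,n\}\) with
\(k\) labeled arcs leaving each vertex. In the random digraph \(\cD\), the \(kn\)
endpoints are independent and uniform on \([n]\). Loops and multiple arcs are
allowed. Throughout, \(k\ge2\) is fixed, \([0]=\emptyset\), and whp means with
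probability tending to one as \(n\to\infty\).

The \emph{spectrum} \(\cS_v\) consists of \(v\) and all vertices reachable from
\(v\). A set of vertices is \emph{closed} if no arc leaves it. The \emph{giant}
\(\cG\) is the vertex set of the largest closed strongly connected component
(\textsc{scc}), with ties broken by the smallest label. The \emph{one-in-core}
\(\cO\) is the largest set of vertices that induces a digraph with all in-degrees
positive.

Grusho \cite{G} obtained the normal limit of \(|\cS_1|\) and \(|\cG|\) from a
Gaussian approximation to the exploration process. Carayol and Nicaud \cite{CN}
treated \(|\cS_1|\) by enumeration, using Korshunov's asymptotic count of
accessible automata. Cai and Devroye \cite{CD} added the one-in-core and the
largest spectrum. Their proof combines asymptotics of Stirling numbers, a
Chen--Stein approximation for the number of cycles outside the giant, a
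characteristic function computation, and a comparison with branching processes.

The link between a single spectrum and the coupon collector is well known.
Berend and Kontorovich \cite{BK} used it to locate \(|\cS_1|\) within
\(\sqrt n\log n\), and Amri and Chassaing \cite{AC} used it to rederive
Korshunov's formula. In epidemic theory, final sizes have long been studied as
first crossing times of such processes; see Scalia-Tomba \cite{ST} and
Martin-L\"of \cite{ML}.

\subsection{The result and a sketch of the proof}

Let \(\nu\) be the unique positive solution of \(1-\nu=e^{-k\nu}\), and put
\[
\sigma^2=\frac{\nu(1-\nu)}{1-k(1-\nu)} .
\]
The appendix checks that \(\nu<1\) and \(k(1-\nu)<1\). These are the constants
\(\nu_k\) and \(\sigma_k^2\) of \cite{CD}, where \(\tau_k=k\nu\). We prove the
main theorem of that paper.

\begin{theorem}[Central limit law {\cite[Theorem 1]{CD}}]\label{thm:clt}
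With \(Z\) a standard normal random variable, as \(n\to\infty\),
\[
\frac{|\cO|-\nu n}{\sigma\sqrt n}\tod Z,\qquad
\frac{|\cG|-\nu n}{\sigma\sqrt n}\tod Z,\qquad
\frac{\max_{v\in[n]}|\cS_v|-\nu n}{\sigma\sqrt n}\tod Z .
\]
\end{theorem}

Let \(N_s\) be the number of distinct values among \(ks\) independent uniform
draws from \([n]\). The main step, in Section~\ref{sec:core}, is the pair of
inequalities
\[
\PP(|\cO|<s)\le\PP(N_s<s)\le\PP(|\cS_1|\le s),
\]
valid for every \(n\) and every \(s\in[n]\). The middle term is a tail
probability of one sum of independent geometric variables, so it has a normal
limit. The outer terms are then forced to have the same limit by the following
fact, which we prove with two first moment bounds in Section~\ref{sec:outside}.

\begin{theorem}[Outside the giant]\label{thm:outside}
There is a constant \(C=C(k)\) such that whp each of the sets
\(\cO,\cS_1,\dots,\cS_n\) contains \(\cG\) and at most \(C\log n\) other vertices.
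\end{theorem}

Thus we need no enumeration, no count of cycles, and no control of an exploration
process near its stopping time. Section~\ref{sec:finish} completes the proof of
Theorem~\ref{thm:clt}. Section~\ref{sec:ext} records two by-products.

We quote only two general results. The first is Lyapunov's central limit theorem:
a standardized sum \(T=\sum_jX_j\) of independent variables is asymptotically
standard normal if \(\sum_j\EE|X_j-\EE X_j|^3=o((\operatorname{Var}T)^{3/2})\).
The second is the bounded differences inequality \cite{M}: if \(X\) is a function
of \(m\) independent variables, and changing any one of them changes \(X\) by at
most one, then for \(y>0\),
\begin{equation}\label{eq:bd}
\PP(X\ge\EE X+y)\le e^{-2y^2/m},\qquad \PP(X\le\EE X-y)\le e^{-2y^2/m}.
\end{equation}

\begin{remark}
Sharper forms of Theorem~\ref{thm:outside} appear in \cite{CD}. From there we
borrow the ideas of counting closed sets with positive in-degrees and of
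conditioning on the giant. The concentration step in Lemma~\ref{lem:large}
follows \cite{BK}, and Lemma~\ref{lem:coupon} is a case of a theorem of Baum and
Billingsley \cite{BB}, reproved here. The right-hand inequality above also follows
from the usual exploration of \(\cS_1\). We know of no earlier source for the
left-hand inequality, or for the use of the two together.
\end{remark}

\section{The one-in-core and the coupon collector}\label{sec:core}

\subsection{Relabeling the arcs}

For \(V\subseteq[n]\), let \(\Gamma(V)\) be the set of endpoints of the arcs that
start in \(V\). From now on we take \(N_s=|\Gamma([s])|\), which is nondecreasing
in \(s\).

By definition, \(\cO\) is the largest set \(U\) with \(U\subseteq\Gamma(U)\).
Since \(\Gamma(U)\) inherits this property from \(U\), the first identity below
holds. The second is immediate.
\begin{equation}\label{eq:fixed}
\cO=\Gamma(\cO),\qquad \cS_v=\{v\}\cup\Gamma(\cS_v).
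\end{equation}

Our basic observation is that if \(B_0,\dots,B_r\subseteq[n]\) are non-random and
\emph{nested}, meaning that any two are comparable under inclusion, then
\begin{equation}\label{eq:swap}
\bigl(\Gamma(B_0),\dots,\Gamma(B_r)\bigr)\eqd
\bigl(\Gamma([|B_0|]),\dots,\Gamma([|B_r|])\bigr).
\end{equation}
Indeed, some permutation \(\pi\) of \([n]\) maps \([|B_i|]\) onto \(B_i\) for
every \(i\). Give each vertex \(u\) the list of \(k\) endpoints that belonged to
\(\pi(u)\), without renaming the endpoints. The lists are independent and
identically distributed, so the law of the digraph does not change. The new
\(\Gamma([|B_i|])\) is the old \(\Gamma(B_i)\).

\begin{lemma}\label{lem:sandwich}
For all \(s\in[n]\),
\[
\PP(|\cO|<s)\le\PP(N_s<s)\le\PP(|\cS_1|\le s).
\]
\end{lemma}

\begin{proof}
We treat two cases together:
\[
\text{(i) } f(V)=\Gamma(V),\ V_0=[n];\qquad
\text{(ii) } f(V)=\{1\}\cup\Gamma(V),\ V_0=\emptyset .
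\]
Put \(W_0=V_0\), and define
\[
V_{i+1}=f(V_i),\qquad W_{i+1}=f([|W_i|]).
\]
Both recursions iterate a map that preserves inclusion. So both sequences
decrease in case (i), increase in case (ii), and are constant from index \(n\) on.
For non-random nested sets \(B_0=V_0,B_1,\dots,B_n\), with \(i\) ranging over
\([n]\), \eqref{eq:swap} gives
\begin{align*}
\PP(V_i=B_i\text{ for all }i)
&=\PP\bigl(f(B_{i-1})=B_i\text{ for all }i\bigr)\\
&=\PP\bigl(f([|B_{i-1}|])=B_i\text{ for all }i\bigr)
=\PP(W_i=B_i\text{ for all }i).
\end{align*}
Hence \(V_n\eqd W_n\).

In case (i), \(V_n=\Gamma(V_n)\), and \(\cO\subseteq V_i\) for all \(i\) by
induction, so \(V_n=\cO\). Suppose that \(N_s\ge s\). Then \(|W_i|\ge s\) implies
\(|W_{i+1}|\ge N_s\ge s\), so \(|W_n|\ge s\). Therefore
\(\PP(N_s\ge s)\le\PP(|\cO|\ge s)\), which is the first inequality.

In case (ii), \(V_i\) is the set of vertices at distance less than \(i\) from
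vertex \(1\), so \(V_n=\cS_1\). Suppose that \(N_s<s\). Then \(|W_i|\le s\)
implies \(|W_{i+1}|\le1+N_s\le s\), so \(|W_n|\le s\). This gives the second
inequality.
\end{proof}

\subsection{The central limit law for the collector}

Let \(\Phi\) be the standard normal distribution function.

\begin{lemma}\label{lem:coupon}
Fix \(x\in\mathbb R\). If \(s=\nu n+x\sigma\sqrt n+o(\sqrt n)\) is an integer,
then \(\PP(N_s<s)\to\Phi(x)\).
\end{lemma}

\begin{proof}
Draw uniformly from \([n]\) until \(s\) distinct values have appeared, and let
\(T\) be the number of draws. Then \(\PP(N_s<s)=\PP(T>ks)\). The variable \(T\) is
a sum of independent geometric variables with success probabilities \(1-j/n\),
\(0\le j<s\). These stay bounded away from zero because \(s/n\to\nu<1\).

Put \(a=1/(1-\nu)-k=\nu/\sigma^2>0\). Comparing sums with integrals, and using
\(-\log(1-\nu)=k\nu\), we get
\begin{align*}
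\EE T-ks&=-n\log(1-s/n)-ks+O(1)=a(s-\nu n)+O(1),\\
\operatorname{Var}T&=\sum_{j<s}\frac{j/n}{(1-j/n)^2}
\sim n\int_0^\nu\frac{y\,dy}{(1-y)^2}=a\nu n=a^2\sigma^2n .
\end{align*}
Thus \((\EE T-ks)/\sqrt{\operatorname{Var}T}\to x\). The summands have bounded
third moments, so Lyapunov's theorem yields
\(\PP(T>ks)\to\PP(Z>-x)=\Phi(x)\).
\end{proof}

\section{The part outside the giant}\label{sec:outside}

This section proves Theorem~\ref{thm:outside}. As shown in the appendix, we can
fix \(b\in(1/2,1)\) and \(\eta>0\) such that
\begin{equation}\label{eq:const}
1-e^{-ky}\ge(1+\eta)y\quad\text{for }0\le y\le b,
\qquad\quad k(1-b)\le1-2\eta .
\end{equation}
The first condition says that \(\Gamma\) tends to expand sets of size at most
\(bn\). The second says that it tends to shrink sets once \(bn\) vertices are
disregarded. Put \(c=2\eta^2/k\) and \(C=2/c\).

\subsection{The giant is large}

Every nonempty closed set contains a closed \textsc{scc}, because a minimal
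nonempty closed subset is the spectrum of each of its vertices. Also, a closed
\textsc{scc} \(V\) satisfies \(\Gamma(V)=V\), because \(\Gamma(V)\) is a nonempty
closed subset of \(V\).

\begin{lemma}\label{lem:large}
Whp \(\cG\) is the only closed \textsc{scc} and \(|\cG|>bn\).
\end{lemma}

\begin{proof}
By \eqref{eq:swap}, the expected number of sets \(V\) of size \(s\) with
\(\Gamma(V)=V\) is
\[
\sum_{|V|=s}\PP\bigl(\Gamma([s])=V\bigr)=\PP(N_s=s).
\]
Let \(1\le s\le bn\). By \eqref{eq:const},
\[
\EE N_s=n\bigl(1-(1-1/n)^{ks}\bigr)\ge n(1-e^{-ks/n})\ge(1+\eta)s,
\]
so \eqref{eq:bd} gives \(\PP(N_s=s)\le e^{-cs}\). Since \(k\ge2\), the event
\(N_s=s\) also forces two of the \(ks\) endpoints to coincide, which has
probability at most \((ks)^2/n\). By dominated convergence,
\[
\sum_{1\le s\le bn}\PP(N_s=s)\le\sum_{s\ge1}\min\{e^{-cs},(ks)^2/n\}\to0 .
\]
So whp every closed \textsc{scc} has more than \(bn>n/2\) vertices, and then there
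is only one.
\end{proof}

\subsection{Few vertices are added to it}

Fix \(A\subseteq[n]\) with \(|A|>bn\). Call a set \(U\subseteq[n]\setminus A\)
\emph{stable} if, for some \(v\in[n]\),
\[
U=(\{v\}\cup\Gamma(U))\setminus A .
\]
This property depends only on arcs that start outside \(A\).

\begin{lemma}\label{lem:stable}
The probability that some stable set has more than \(C\log n\) vertices is
\(O(1/n)\), uniformly in \(A\).
\end{lemma}

\begin{proof}
Let \(1/\eta\le t\le n\). By \eqref{eq:swap}, the expected number of stable sets
of size \(t\) is at most
\[
\sum_{v\in[n]}\ \sum_{|U|=t}\PP\bigl((\{v\}\cup\Gamma([t]))\setminus A=U\bigr)
\le n\,\PP\bigl(|\Gamma([t])\setminus A|\ge t-1\bigr),
\]
since for each \(v\) the events in the inner sum are disjoint. By
\eqref{eq:const},
\[
\EE|\Gamma([t])\setminus A|\le kt(1-b)\le t-2\eta t\le t-1-\eta t .
\]
So by \eqref{eq:bd} the expected number is at most \(ne^{-ct}\). The sum of these
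bounds over \(t>C\log n\) is \(O(1/n)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
Let \(V\) be any of the sets \(\cO,\cS_1,\dots,\cS_n\). It is nonempty, as \(\cO\)
contains \(\cG\). By \eqref{eq:fixed}, \(V=\{v\}\cup\Gamma(V)\) for some \(v\);
for \(\cO\), any of its vertices will do. In particular \(V\) is closed, so
\(\cG\subseteq V\) on the event of Lemma~\ref{lem:large}.

Now fix \(A\) with \(|A|>bn\). If \(\cG=A\), then no arc leaves \(A\), and so
\(V\setminus A\) is stable. Since \(|A|>n/2\), we have \(\cG=A\) exactly when
\(A\) is closed and induces a strongly connected digraph. This depends only on
arcs that start in \(A\), so it is independent of the event in
Lemma~\ref{lem:stable}. The probability that the conclusion of the theorem fails
is therefore at most
\[
o(1)+\sum_{|A|>bn}\PP(\cG=A)\,O(1/n)=o(1).\qedhere
\]
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:clt}}\label{sec:finish}

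Fix \(x\in\mathbb R\), and put \(s=\lfloor\nu n+x\sigma\sqrt n\rfloor\) and
\(s'=s+\lfloor C\log n\rfloor+1\). On the event of Theorem~\ref{thm:outside},
\[
|\cS_1|\le s\ \Longrightarrow\ |\cG|\le s\ \Longrightarrow\ |\cO|<s' .
\]
Hence Lemma~\ref{lem:sandwich} gives
\[
\PP(N_s<s)-o(1)\le\PP(|\cG|\le s)\le\PP(N_{s'}<s')+o(1).
\]
Both bounds tend to \(\Phi(x)\) by Lemma~\ref{lem:coupon}. This proves the limit
law for \(|\cG|\). By Theorem~\ref{thm:outside}, whp \(|\cO|\) and
\(\max_v|\cS_v|\) lie within \(C\log n=o(\sqrt n)\) of \(|\cG|\), so they obey the
same law. \qed

\section{Extensions}\label{sec:ext}

The proof of Lemma~\ref{lem:sandwich} identifies the exact law of the core size.
In case (i), the number \(|W_n|\) solves \(N_s=s\) and is at least as large as
every other solution. So for all \(n\),
\[
|\cO|\eqd\max\{s\in[n]:N_s=s\}.
\]
That proof also works for \(k=1\). It then gives the classical fact that the
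number of cyclic points of a random mapping is distributed as the number of draws
before the first repetition.

Cai and Devroye \cite{CD} suggested that their central limit law might also hold
without loops and multiple arcs. This follows by a coupling.

\begin{corollary}
Theorem~\ref{thm:clt} holds for the uniformly random simple \(k\)-out digraph
\(\cD^*\).
\end{corollary}

\begin{proof}
Call a vertex of \(\cD\) \emph{bad} if it has a loop or two arcs with the same
endpoint, and let \(B\) be the set of bad vertices. Vertices are bad
independently, each with probability at most \(k(k+1)/(2n)\). So \(\EE|B|=O(1)\),
and \(\PP(B=\emptyset)\) is bounded away from zero for large \(n\). Since
\(\cD^*\) is \(\cD\) conditioned on \(B=\emptyset\), Theorem~\ref{thm:outside}
holds for \(\cD^*\).

We can also obtain \(\cD^*\) from \(\cD\) by redrawing the arcs of each bad vertex
until it is no longer bad. Let \(R\) consist of vertex \(1\) and the endpoints, in
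both digraphs, of the arcs that start in \(B\). Then \(|R|\le1+2k|B|\). A superset
of \(R\) is closed in one digraph exactly when it is closed in the other, so the
set \(U\) of vertices reachable from \(R\) is the same in both. By
Theorem~\ref{thm:outside}, whp \(U\) contains each of the two giants and exceeds
it by at most \(|R|\,C\log n\) vertices. The sizes of the giants thus differ by
\(o(\sqrt n)\) in probability. Theorem~\ref{thm:clt} for \(\cD\) and
Theorem~\ref{thm:outside} for \(\cD^*\) now give all three limits.
\end{proof}

\section*{Appendix: the constants}

The function \(h(y)=1-e^{-ky}\) is strictly concave, with \(h(0)=0\),
\(h'(0)=k>1\) and \(h(1)<1\). So \(h(y)/y\) is strictly decreasing for \(y>0\),
and it equals one at a single point \(\nu\in(0,1)\). Strict concavity also gives
\(k(1-\nu)=h'(\nu)<h(\nu)/\nu=1\), that is, \(\nu>1-1/k\). Take any
\(b\in(1-1/k,\nu)\). Then \(b>1/2\), \(k(1-b)<1\), and \(h(y)/y\ge h(b)/b>1\) for
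\(0<y\le b\). Hence \eqref{eq:const} holds for all small enough \(\eta>0\).

\end{document}
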